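\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumptionA}{Assumption A}
\newtheorem*{assumptionB}{Assumption B}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Dv}{\mathcal{D}}
\newcommand{\tv}{d_{TV}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\argmin}{argmin}
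\DeclareMathOperator*{\argmax}{argmax}

\title{Patterns induced by convex regularizers in growing dimension: total variation rates and the threshold $n^{2/3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lasso, Fused Lasso and SLOPE select a pattern of zeros and clusters among the regression coefficients. For a fixed number $p$ of regressors, Hejn\'y, Wallin, Bogdan and Kos proved that the law of the rescaled error of such estimators converges on every convex set, and thereby found the limiting law of the pattern. We determine how far this approximation extends when $p$ grows with the sample size $n$. For every convex penalty, we bound the total variation distance between the estimator and its Gaussian counterpart, with a constant that does not depend on the penalty. Suppose that the regressors and the noise have six moments, the noise has a density component bounded below on an interval, and the penalty has the usual size. Then the distance tends to zero whenever $p=o(n^{2/3})$, and for symmetric noise it is $O(p^{3/2}/n)$. The range and the rate are both optimal, already for the signs of the Lasso with Gaussian data. With $q\in(2,6)$ moments, the critical exponent is $1-2/q$.

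For Gaussian data we also pass the threshold. After two scalars are recalibrated, the approximation holds for all $p=o(n)$. With a random noise level it holds for arbitrary $p$, provided that an effective dimension is $o(n)$. For the Lasso with $k$ nonzero coefficients this condition is satisfied when $k\log(ep/k)=o(n)$.
\end{abstract}

\section{Introduction}

Let $y=X\beta^0+\varepsilon$ be a linear model with a random design $X\in\R^{n\times p}$, and let
\begin{equation}\label{eq:est}
\hat\beta_n\in\argmin_{\beta\in\R^p}\ \tfrac12\|y-X\beta\|^2+\sqrt n\,f(\beta),
\end{equation}
where $f:\R^p\to\R$ is convex. Lasso, Elastic Net, Generalized Lasso and SLOPE all have penalties
\begin{equation}\label{eq:poly}
f(\beta)=h(\beta)+g(\beta),\qquad h(\beta)=\max_{i\in\mathcal S}\langle v_i,\beta\rangle,
\end{equation}
with $\mathcal S$ finite and $g$ convex and differentiable. The \emph{pattern} of $\beta$ is the set $I(\beta)=\argmax_{i\in\mathcal S}\langle v_i,\beta\rangle$. For the Lasso it encodes the signs of the coefficients, and for SLOPE it also encodes their clusters and the order of these.

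Suppose first that $p$ is fixed. By the argument of Knight and Fu \cite{KF}, the error $\hat u_n=\sqrt n(\hat\beta_n-\beta^0)$ converges weakly to
\begin{equation}\label{eq:limit}
\hat u=\argmin_u\ \tfrac12u^TCu-u^TW+f'(\beta^0;u),\qquad W\sim\N(0,\sigma^2C).
\end{equation}
Here $C$ is the covariance of a row of $X$, $\sigma^2$ is the noise variance and $f'$ is the directional derivative. Weak convergence does not control the discontinuous map $I$. The main theorem of Hejn\'y, Wallin, Bogdan and Kos \cite[Theorem 3.3]{HWBK} states that, for penalties \eqref{eq:poly}, $\Prob[\hat u_n\in\mathcal K]\to\Prob[\hat u\in\mathcal K]$ for every convex set $\mathcal K$. It follows that $I(\hat\beta_n)$ converges in law to $I_{\beta^0}(\hat u)$, where $I_{\beta^0}(u)=\argmax_{i\in I(\beta^0)}\langle v_i,u\rangle$. Pattern convergence has since been extended to general losses \cite{HWB} and to graphical SLOPE \cite{GS}, again for fixed $p$. The passage to high dimension is proposed in the discussion of \cite{HWBK}.

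Several related results allow $p$ to grow. For the Lasso with a fixed design, Bach \cite{Bach} approximates the probability of each single sign vector with an error of order $p^2/\sqrt n$. Exact fixed-design distributions of Lasso-type estimators are derived in \cite{Zhou,ZM,ES}. Bellec and Kuchibhotla \cite{BK} replace $X^TX/n$ by $C$ with an error that is small in norm. State evolution \cite{BM,CMW} describes averages and other concentrated statistics when $p$ is proportional to $n$. These results do not approximate the joint law of the pattern under a random design. When $p$ grows, every single pattern may have vanishing probability, so we compare all events at once.

\begin{definition}
The total variation distance between two random elements, or between their laws, is $\tv(Y,Y')=\sup_{E}|\Prob[Y\in E]-\Prob[Y'\in E]|$, the supremum running over all measurable sets.
\end{definition}

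A bound on $\tv(\hat u_n,\hat u)$ covers all convex sets and all collections of patterns. Our main result, Theorem \ref{thm:main}, is a finite-sample total variation bound for every convex penalty. Corollary \ref{cor:limit} transfers it to the limit \eqref{eq:limit}. Under six moments and a mild smoothness condition on the noise, it gives the range $p=o(n^{2/3})$. Proposition \ref{prop:sharp} shows that this range and the rate are optimal, and Proposition \ref{prop:heavy} shows that six moments are needed. For Gaussian data, Theorem \ref{thm:recal} gives a corrected approximation that remains valid beyond the threshold, including sparse problems with $p\gg n$.

The ratio $p^{3/2}/n$ appears, with logarithms, in the work of Portnoy \cite{Portnoy} on linear contrasts of smooth unpenalized $M$-estimators. In our problem it cannot be reached by comparing the laws conditionally on $X$, because $\N(0,X^TX/n)$ and $\N(0,C)$ typically separate at $p\asymp\sqrt n$. We instead remove the regressors one at a time, in the manner of Lindeberg. The key observation is that the second-order effect of one regressor is a Gaussian divergence involving only first derivatives of the proximal map. This saves a factor $\sqrt p$ and needs no smoothness of $f$. The longer auxiliary proofs are in Appendix \ref{app}.

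\section{Exact distribution for the standard loss}\label{sec:setup}

The rows $X_1,\dots,X_n$ of $X$ are i.i.d.\ and centered, with covariance $C\succ0$. The errors $\varepsilon_i$ are i.i.d.\ and centered, have variance $\sigma^2>0$, and are independent of $X$. These laws, as well as $p$, $f$ and $\beta^0$, may depend on $n$, so the factor $\sqrt n$ in \eqref{eq:est} is no restriction. We let $\hat\beta_n$ be any measurable function of the data that solves \eqref{eq:est} whenever a solution exists. The norm $\|\cdot\|$ is Euclidean, and $\|\cdot\|_F$ is the Frobenius norm of a matrix or tensor.

Put $C_n=X^TX/n$, $W_n=X^T\varepsilon/\sqrt n$ and
\[
\varphi(u)=\sqrt n\big(f(\beta^0+u/\sqrt n)-f(\beta^0)\big),\qquad
U(G,w)=\argmin_u\ \tfrac12u^TGu-u^Tw+\varphi(u).
\]
Then $\hat u_n=U(C_n,W_n)$ whenever $C_n\succ0$. The \emph{Gaussian counterpart} of $\hat u_n$ is
\[
\tilde u=U(C,W).
\]
It differs from \eqref{eq:limit} only in that $\varphi$ has not been replaced by $f'(\beta^0;\cdot)$. The penalty enters our main bound through the single number
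\begin{equation}\label{eq:m}
m=p+\sigma^{-2}\min_{v\in\partial f(\beta^0)}v^TC^{-1}v .
\end{equation}
If $\sigma$ and the eigenvalues of $C$ are bounded below, then $m=O(p)$ for Lasso, Fused Lasso and SLOPE with bounded weights, because their subgradients have bounded entries.

Fix $q\in(2,6]$ and $\kappa\ge3$.

\begin{assumptionA}
$\E|\varepsilon_1/\sigma|^q\le\kappa^q$, and $\E|\theta^TC^{-1/2}X_1|^q\le\kappa^q$ for all unit vectors $\theta$.
\end{assumptionA}

\begin{assumptionB}
The law of $\varepsilon_1/\sigma$ dominates $1/\kappa$ times Lebesgue measure on some interval of length $1/\kappa$.
\end{assumptionB}

The regressors may be discrete, and their coordinates may be dependent. Unless stated otherwise, $c$ and $K$ are positive constants that depend only on $q$ and $\kappa$ and may change from line to line.

Substituting $u=\sigma C^{-1/2}u'$ and dividing the objective by $\sigma^2$ preserves convexity, the number $m$, both assumptions and all total variation distances. In the rest of this section and in the proofs we therefore use \emph{normalized coordinates}, in which $C=\Id$ and $\sigma=1$. We write $Z\sim\N(0,\Id)$, $\gamma_G$ for the density of $\N(0,G)$, and $\gamma=\gamma_{\Id}$.

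We use three known facts. First, the proximal map $\eta=U(\Id,\cdot)$ is the $1$-Lipschitz gradient of a convex function, and $u=\eta(w)$ if and only if $w-u\in\partial\varphi(u)$ \cite{Moreau}. Its Jacobian $J(w)$ thus exists almost everywhere and is symmetric, with $0\preceq J\preceq\Id$. Since $\eta$ vanishes on $\partial\varphi(0)=\partial f(\beta^0)$,
\begin{equation}\label{eq:mom}
\E\|\eta(Z)\|^2\le m,\qquad \E\|\eta(Z)\|^8\le Km^4 .
\end{equation}
Second, for a vector field $\Phi$ put $\Dv\Phi(w)=w^T\Phi(w)-\tr\nabla\Phi(w)$. If $\Phi$ is locally Lipschitz and $\Phi,\nabla\Phi$ grow polynomially, then Stein's identities of first and second order \cite{BZ} give
\begin{equation}\label{eq:stein}
\E\,\Dv\Phi(Z)=0,\qquad \E(\Dv\Phi(Z))^2\le\E\|\Phi(Z)\|^2+\E\|\nabla\Phi(Z)\|_F^2 .
\end{equation}
Third, Koltchinskii and Mendelson \cite{KM} proved that if $X_1$ is isotropic and $\E|\theta^TX_1|\ge c_0>0$ for all unit $\theta$, then
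\begin{equation}\label{eq:KM}
\Prob\Big[\sum_{i\le N}X_iX_i^T\succeq cN\Id\Big]\ge1-2e^{-cN}\qquad\text{for }N\ge Kp,
\end{equation}
with constants depending only on $c_0$. Assumption A implies their hypothesis by H\"older's inequality.

For $G\succ0$, let $P_G$ be the law of $U(G,Y)$ with $Y\sim\N(0,G)$. The next lemma adapts the estimator augmentation of Zhou \cite{Zhou,ZM} to a general convex penalty.

\begin{lemma}\label{lem:density}
Let $A\succeq0$, and write $u=\eta(w)$, $v=w-u$, $J=J(w)$. Then $P_{\Id+A}$ is the image under $\eta$ of the probability density $\gamma e^{F_A}$, where
\[
F_A(w)=-\tfrac12\log\det(\Id+A)-\tfrac12u^TAu+\tfrac12v^TA(\Id+A)^{-1}v+\log\det(\Id+AJ).
\]
\end{lemma}

\begin{proof}
Let $T(w)=w+A\eta(w)=(\Id+A)u+v$. By the optimality conditions, $T(w)=Y$ holds exactly when $w=Y-AU(\Id+A,Y)$, and then $\eta(w)=U(\Id+A,Y)$. So $T$ is a Lipschitz bijection. By the area formula, $T^{-1}(Y)$ has density $\gamma_{\Id+A}(T(w))\det(\Id+AJ)$ when $Y\sim\N(0,\Id+A)$. Expanding the quadratic form gives $F_A$.
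\end{proof}

\section{Pattern and total variation}

We replace the noise by Gaussian noise and the matrices $X_iX_i^T$ by their mean. Both lemmas below are stated in normalized coordinates.

\subsection{Replacement of the regressors and the noise}

\begin{lemma}\label{lem:one}
Let $a$ be a random vector with $\E|\theta^Ta|^q\le(\kappa/\sqrt n)^q$ for all unit $\theta$, and let $\Sigma=\E aa^T$. Then
\[
\tv\big(\E P_{\Id+aa^T},\,P_{\Id+\Sigma}\big)\le K\Big(\frac{\sqrt p\,m}{n^2}+\Big(\frac{\sqrt{pm}}n\Big)^{q/2}\Big).
\]
\end{lemma}

\begin{proof}
Write $\E_w$ for integration against $\gamma(w)\,dw$ and $\E_a$ for the expectation over $a$. By Lemma \ref{lem:density}, it suffices to bound $\E_w|\E_ae^{F_{aa^T}}-e^{F_\Sigma}|$.

\emph{First order.} Put $d=u-w/2$. The part of $F_A$ that is linear in $A$ is
\[
L_A=\tfrac12(v^TAv-u^TAu-\tr A)+\tr AJ=-\Dv(Ad).
\]
The eigenvalues of $AJ$ are those of $A^{1/2}JA^{1/2}$, which lies between $0$ and $A$. From $t-t^2/2\le\log(1+t)\le t$ for $t\ge0$, we get
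\[
e^{F_A}-1-L_A\ \ge\ F_A-L_A\ \ge\ -\tfrac12\big(\|Av\|^2+\tr A^2\big).
\]
The left side has mean zero, so its $L^1$ norm is twice that of its negative part. Hence
\begin{equation}\label{eq:first}
\E_w|e^{F_A}-1-L_A|\le\E_w\|Av\|^2+\tr A^2 .
\end{equation}
For $A=\Sigma$ this is at most $Km/n^2$. Since $\E_aL_{aa^T}=L_\Sigma$, it remains to bound $\E_w|\E_aR_a|$, where $R_a=e^{F}-1-L$, $F=F_{aa^T}$ and $L=L_{aa^T}$.

Let $\bar u=\E_wu$ and
\[
\Omega=\big(\|a\|+|a^Tw|\big)\big(\|a\|+|a^Tw|+|a^Tu|\big),\qquad \omega=\|a\|\big(\|a\|+|a^T\bar u|\big).
\]
The function $w\mapsto a^Tu$ is $\|a\|$-Lipschitz, so Gaussian concentration gives $\E_w\Omega^k\le K\omega^k$ for $k\le3$. Minkowski's inequality gives $\E_a\|a\|^q\le\kappa^q(p/n)^{q/2}$, and $\|\bar u\|^2\le m$. Therefore
\begin{equation}\label{eq:omega}
\E_a\omega^{q/2}\le K(\sqrt{pm}/n)^{q/2}.
\end{equation}
We have $|L|\le K\Omega$. Using \eqref{eq:first} when $\omega\le1$, and $\E_w|R_a|\le2+\E_w|L|$ otherwise, we find
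\begin{equation}\label{eq:low}
\E_w|R_a|\le K\min(\omega,\omega^2).
\end{equation}
For $q\le4$ the right side is at most $K\omega^{q/2}$, and the lemma follows.

\emph{Second order.} Let $q>4$. Put
\[
r=\|a\|^2,\qquad x=a^Tw,\qquad z=a^Td,\qquad j=a^TJa-r/2 .
\]
Then $a^Tv=x/2-z$ and $L=j-xz$. Expanding $\log(1+r)$, $(1+r)^{-1}$ and $\log(1+a^TJa)$ in $F$ gives $|F-L-Q|\le K\Omega^3$, where
\[
2Q=r^2/2-r(x/2-z)^2-(j+r/2)^2,\qquad |Q|\le K\Omega^2.
\]
Set $S_a=Q+L^2/2$. Then $R_a-S_a\ge-K\Omega^3$. This follows from Taylor's formula if $\Omega\le1$, and from $e^F\ge0$ if $\Omega>1$. The derivatives of $x$ and $z$ in the direction $a$ are $r$ and $j$. The terms in $j^2$ cancel in $S_a$, and we obtain
\begin{align*}
2S_a&=x(xz^2+rz-rx/4)-(rz^2+2xzj+rj-r^2/4)=\Dv\Phi_a,\\
\Phi_a&=(xz^2+rz-rx/4)\,a .
\end{align*}
In particular $R_a-S_a$ has mean zero, so $\E_w|R_a-S_a|\le K\omega^3$. By \eqref{eq:low} and $|S_a|\le K\Omega^2$, it is also at most $K\omega^2$. Hence it is at most $K\omega^{q/2}$, and \eqref{eq:omega} applies.

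We are left with $\E_aS_a=\frac12\Dv\Phi$, where $\Phi=\E_a\Phi_a$ is a polynomial in $(w,d)$ whose coefficients are fourth moments of $a$. For unit vectors $\theta,\theta'$, H\"older's inequality gives
\begin{align*}
|\theta^T\Phi|&\le Kn^{-2}\big(\|w\|\|d\|^2+p\|d\|+p\|w\|\big),\\
|\theta^T(\nabla\Phi)\theta'|&=\Big|\E_a\Big[(\theta^Ta)\Big\{(z^2-r/4)\,a^T\theta'+(2xz+r)\,a^T(J-\Id/2)\theta'\Big\}\Big]\Big|\\
&\le Kn^{-2}\big(\|d\|^2+\|w\|\|d\|+p\big).
\end{align*}
The Frobenius norm of $\nabla\Phi$ is at most $\sqrt p$ times its operator norm. Now \eqref{eq:mom} and \eqref{eq:stein} yield $\E_w|\Dv\Phi|\le K\sqrt p\,m/n^2$.
\end{proof}

The skewness of the data is measured by
\[
\mu_3=|\E(\varepsilon_1/\sigma)^3|\cdot\big\|\E(C^{-1/2}X_1)^{\otimes3}\big\|_F\quad\text{if }q>3,\qquad \mu_3=0\quad\text{if }q\le3 .
\]
It vanishes if the noise or the regressors are symmetric. In normalized coordinates, for integers $k\le q$,
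\begin{equation}\label{eq:tensor}
\|\E X_1^{\otimes k}\|_F^2=\E(X_1^TX_2)^k\le\kappa^k\E\|X_1\|^k\le\kappa^{2k}p^{k/2}.
\end{equation}
So $\mu_3\le\kappa^6p^{3/4}$ in all cases. The following lemma is proved in Appendix \ref{app:noise}.

\begin{lemma}\label{lem:noise}
Under Assumptions A and B,
\[
\E\,\tv\big(\mathrm{law}(W_n\mid X),\,\N(0,C_n)\big)\le K\Big(\frac pn+\frac{\mu_3}{\sqrt n}+\sqrt n\Big(\frac pn\Big)^{q/4}\Big).
\]
\end{lemma}

\subsection{Pattern convergence in growing dimension}

\begin{theorem}\label{thm:main}
Under Assumptions A and B, for all $n$, $p$, $\beta^0$ and every convex penalty $f$,
\[
\tv(\hat u_n,\tilde u)\le K\Delta_n,\qquad
\Delta_n=\frac{\sqrt p\,m}{n}+\frac{\mu_3}{\sqrt n}+\sqrt n\Big(\frac{\sqrt{pm}}{n}\Big)^{q/4},
\]
where $K$ depends only on $q$ and $\kappa$. For $q=6$ this becomes
\begin{equation}\label{eq:six}
\tv(\hat u_n,\tilde u)\le K\Big(\frac{\sqrt p\,m}{n}+\frac{\mu_3}{\sqrt n}\Big).
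\end{equation}
If $m=O(p)$, the distance tends to zero whenever $p=o(n^{1-2/q})$, which for $q=6$ is the range $p=o(n^{2/3})$.
\end{theorem}

\begin{proof}
We may assume that $\Delta_n$ is smaller than a suitable constant, so that $p\le cn$. Define $P_G$ as a fixed law when $G$ is singular. By Lemma \ref{lem:noise} and \eqref{eq:KM}, the law of $\hat u_n$ is within $K\Delta_n$ of $\E P_{C_n}$. The law of $\tilde u$ is $P_{\Id}$. Put
\[
G_k=\frac1n\sum_{i\le k}X_iX_i^T+\frac{n-k}n\Id,\qquad B_k=G_k-\frac1nX_kX_k^T=G_{k-1}-\frac1n\Id .
\]
Then $G_0=\Id$, $G_n=C_n$, and $B_k$ is independent of $X_k$. We have $B_k\succeq c\Id$ with probability at least $1-2e^{-cn}$. This is trivial for $k\le n/2$ and follows from \eqref{eq:KM} otherwise.

Condition on such a $B_k$ and substitute $u=B_k^{-1/2}u'$. The penalty becomes the convex function $\varphi(B_k^{-1/2}\cdot)$, for which the number \eqref{eq:m} is at most $Km$. The matrices $G_k$ and $G_{k-1}$ become $\Id+aa^T$ and $\Id+\E_a aa^T$, where $a=B_k^{-1/2}X_k/\sqrt n$. Lemma \ref{lem:one} applies with a larger $\kappa$. Summing over $k$ gives
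\[
\tv(\E P_{C_n},P_{\Id})\le K\Big(\frac{\sqrt p\,m}n+n\Big(\frac{\sqrt{pm}}n\Big)^{q/2}+ne^{-cn}\Big)\le K\Delta_n .
\]
The remaining claims follow from $(pm)^{3/4}\le\sqrt p\,m$ and $\mu_3\le\kappa^6p^{3/4}$.
\end{proof}

The theorem applies to any measurable feature of $\hat\beta_n$, such as the active groups of the Group Lasso or the rank under a nuclear norm penalty. For fixed $p$ and $q=6$ it covers the penalty scalings $n^\alpha f$ for all $\alpha<1$. It also covers the penalty $\max\{\beta_1^2,\beta_2\}$, for which $\sgn\hat u_n$ does not converge in law to $\sgn\hat u$ \cite{HWBK}. That failure is thus caused entirely by the step from $\tilde u$ to $\hat u$. For penalties \eqref{eq:poly} we can control this step as well. Let
\[
\pi_n=\Prob\big[I(\beta^0+\hat u/\sqrt n)\not\subset I(\beta^0)\big].
\]
This probability is zero if $\beta^0=0$. If $I(\beta)\subset I(\beta^0)$ whenever $\|C^{1/2}(\beta-\beta^0)\|<r$, then $\pi_n\le\sigma^2m/(nr^2)$ by \eqref{eq:mom}. For the Lasso, a lower bound on $r$ is the usual requirement that the nonzero coefficients are not too small.

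\begin{corollary}\label{cor:limit}
Let $f$ be of the form \eqref{eq:poly}, and put $d_n=\tv\big((\hat u_n,I(\hat\beta_n)),(\hat u,I_{\beta^0}(\hat u))\big)$.
\begin{enumerate}
\item[(i)] Under Assumptions A and B, if $x\mapsto C^{-1/2}\nabla g(C^{-1/2}x)$ is $\ell$-Lipschitz, then
\[
d_n\le K\big(\Delta_n+\ell\sqrt{m/n}+\pi_n\big).
\]
\item[(ii)] If $p$, $f$, $\beta^0$ and the laws of $X_1,\varepsilon_1$ are fixed, then Assumption B alone implies $d_n\to0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $O=\{u:I(\beta^0+u/\sqrt n)\subset I(\beta^0)\}$. On $O$ we have $I(\beta^0+u/\sqrt n)=I_{\beta^0}(u)$. Define $u^\dagger$ like $\tilde u$, but with the penalty
\[
\varphi^\dagger(u)=h'(\beta^0;u)+\sqrt n\big(g(\beta^0+u/\sqrt n)-g(\beta^0)\big).
\]
We have $\varphi^\dagger\le\varphi$, with equality on $O$. So $u^\dagger\in O$ implies $\tilde u=u^\dagger$, and
\begin{equation}\label{eq:three}
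d_n\le\tv(\hat u_n,\tilde u)+2\tv(u^\dagger,\hat u)+2\pi_n .
\end{equation}
Let $\eta_0$ be the proximal map of $f'(\beta^0;\cdot)$, which also satisfies \eqref{eq:mom}, and put
\begin{equation}\label{eq:T}
T(w)=w+\Phi(w),\qquad \Phi(w)=\nabla g\big(\beta^0+\eta_0(w)/\sqrt n\big)-\nabla g(\beta^0).
\end{equation}
As in Lemma \ref{lem:density}, the optimality conditions show that $T$ is a bijection, that $u^\dagger=\eta_0(T^{-1}Z)$ and that $\hat u=\eta_0(Z)$.

In (i) we may assume $\ell/\sqrt n\le1/2$. Then $\Phi$ is $\ell/\sqrt n$-Lipschitz, $\E\|\Phi(Z)\|^2\le\ell^2m/n$, and $T^{-1}Z$ has density $\gamma(T(w))\det(\Id+\nabla\Phi)$. By \eqref{eq:stein}, the relative entropy of $\gamma$ with respect to this density is
\[
\E\big[\tfrac12\|\Phi\|^2+\tr\nabla\Phi-\log\det(\Id+\nabla\Phi)\big]\le\frac{\ell^2m}{2n}+\frac{\ell^2p}{n}.
\]
Pinsker's inequality, \eqref{eq:three} and Theorem \ref{thm:main} prove (i). Part (ii) is proved in Appendix \ref{app:fixed}.
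\end{proof}

In particular, the Gaussian formula for the probability of pattern recovery in \cite[Theorem 3.5]{HWBK} is accurate to within $d_n$ in any dimension.

\subsection{Recalibration for Gaussian data}

In this subsection the regressors and the noise are Gaussian. We use normalized coordinates, so the original covariance is arbitrary. Let $\eta_\zeta$ be the proximal map of $\varphi/\zeta$ and $J_\zeta$ its Jacobian. We choose $\zeta$ and a noise level $\tau$ by the state evolution equations of \cite{BM,CMW}:
\begin{equation}\label{eq:se}
\tau^2=1+\frac1n\E\|\eta_\zeta(\tau Z)\|^2,\qquad \zeta=1-\frac1n\E\tr J_\zeta(\tau Z).
\end{equation}
Fix $\delta\in(0,1/4]$ and define the \emph{effective dimension}
\[
\nu=1+\sup_{1-\delta\le\zeta\le1,\ |t-1|\le\delta}\E\Big[\|\eta_\zeta(tZ)\|^2+\tr J_\zeta(tZ)+Z^TJ_\zeta(tZ)Z\Big].
\]
Since $\|\eta_\zeta(w)\|\le\|w-v/\zeta\|$ for $v\in\partial\varphi(0)$, we always have $\nu\le5m$. For sparse problems $\nu$ can be far smaller than $p$.

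\begin{theorem}\label{thm:recal}
Let the data be Gaussian and let $f$ be convex. Suppose that $\nu\le\delta n/2$ and that \eqref{eq:est} almost surely has at most one solution, as it does when $p\le n$. Then \eqref{eq:se} has a solution $(\zeta,\tau)\in[1-\delta/2,1]\times[1,1+\delta/2]$, and every such solution satisfies
\begin{align}
\tv\big(\hat u_n,\eta_\zeta(\tau Z)\big)&\le K\,m/n,\label{eq:recal1}\\
\tv\big(\hat u_n,\eta_\zeta(\tau\chi Z)\big)&\le K\sqrt{\nu/n}.\label{eq:recal2}
\end{align}
Here $\chi>0$ is independent of $Z$, $n\chi^2$ is chi-squared with $n$ degrees of freedom, and $K$ depends only on $\delta$.
\end{theorem}

The proof rests on a lower bound for a density. With $u=\eta_\zeta(w)$ and $J=J_\zeta(w)$, put
\[
D_1=\|u\|^2-n(\tau^2-1),\qquad D_2=u^Tw-n\tau^2(1-\zeta),\qquad D_3=\tr J-n(1-\zeta),
\]
and $D=D_2-D_1$. For $x>0$ let
\begin{align*}
\Theta(w)&=\big(D_3^2+3\tr J+\|u\|^2\big)/n,\\
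\Lambda(w,x)&=\frac1{2\tau^2x}\Big[n\tau^2(1-\zeta^2\tau^2)(x-1)^2-(x-1)(D_1+2\zeta\tau^2D)-\frac{D^2}n\Big].
\end{align*}

\begin{lemma}\label{lem:KR}
Let the data be Gaussian, and suppose that \eqref{eq:est} almost surely has at most one solution. For $\zeta\in[1/2,1]$, $\tau>0$ and every Borel set $E$,
\[
\Prob[\hat u_n\in E]\ge\int_{\eta_\zeta^{-1}(E)}(1-\Theta(w))_+\ \E\big[\gamma_{\tau^2\chi^2\Id}(w)\,e^{\Lambda(w,\chi^2)}\big]\,dw .
\]
\end{lemma}

The lemma is proved in Appendix \ref{app:KR}.

\begin{proof}[Proof of Theorem \ref{thm:recal}]
By \eqref{eq:stein}, $\E\tr J_\zeta(tZ)=\E Z^T\eta_\zeta(tZ)/t$. So \eqref{eq:se} is a fixed point equation for a continuous map of $(\zeta,\tau)$. This map sends the stated rectangle into itself, and Brouwer's theorem gives a solution. Every solution in the rectangle has $|1-\zeta^2\tau^2|\le K\nu/n$, and the $D_i(\tau Z)$ have mean zero.

We claim that
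\begin{equation}\label{eq:D}
\E D_i(tZ)^2\le K\nu+K\nu^2(t-\tau)^2\qquad\text{for }|t-1|\le\delta,\ i=1,2,3.
\end{equation}
Take $w=tZ$. The Gaussian Poincar\'e inequality and $J^2\preceq J$ give
\[
\Var\|u\|^2\le4t^2\E\|Ju\|^2\le K\nu,\qquad \Var(u^Tw)\le t^2\E\|u+Jw\|^2\le K\nu .
\]
By \eqref{eq:stein}, $\E(u^Tw/t^2-\tr J)^2\le K\nu$, so also $\Var\tr J\le K\nu$. The derivatives in $t$ of $\|u\|^2$ and $Z^Tu$ are $2u^TJZ$ and $Z^TJZ$. Hence the means of the $D_i(tZ)$ are $K\nu$-Lipschitz in $t$, which proves \eqref{eq:D}.

For \eqref{eq:recal1} we apply Jensen's inequality over $x=\chi^2$ in Lemma \ref{lem:KR}. Note that $n\ge8$, $\E\log x\le0$, and
\[
\E\frac1x=\frac n{n-2},\qquad \E\frac{(x-1)^2}x=-\E\frac{x-1}x=\frac2{n-2}.
\]
It follows that the integrand in the lemma is at least
\[
\gamma_{\tau^2\Id}(w)\Big(1-\Theta-\frac Kn\big(\|w\|^2+\nu+|D_1|+|D|+D^2\big)\Big).
\]
Integrating the deficit and using \eqref{eq:D} at $t=\tau$ bounds the distance by $K(p+\nu)/n\le Km/n$.

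For \eqref{eq:recal2} take $w=\tau\chi Z$, and let $\mathcal E=\{|\chi-1|\le\delta/3\}$. On $\mathcal E$ we have $|\tau\chi-1|\le\delta$. Also $\E(\chi-1)^2\le\E(\chi^2-1)^2=2/n$. Thus $\Prob[\mathcal E^c]\le K/n$, and \eqref{eq:D} gives $\E[D_i^2\mathbf 1_{\mathcal E}]\le K\nu$. By Lemma \ref{lem:KR} and the Cauchy--Schwarz inequality, the distance is at most
\[
\Prob[\mathcal E^c]+\E\big[(\Theta+|\Lambda|)\mathbf 1_{\mathcal E}\big]\le K\big(\nu/n+\sqrt{\nu/n}\big).\qedhere
\]
\end{proof}

\section{Examples}

\subsection{Lasso}

The simplest Lasso problem already attains the bound \eqref{eq:six}.

\begin{proposition}\label{prop:sharp}
Let the data be Gaussian with $C=\Id$ and $\sigma=1$, and let $\beta^0=0$ and $f=\lambda\|\cdot\|_1$ with $\lambda>0$. There are constants depending only on $\lambda$ such that, for $K\le p\le cn$,
\[
c\min\{1,p^{3/2}/n\}\le\tv(\sgn\hat\beta_n,\sgn\hat u)\le Kp^{3/2}/n .
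\]
If $p=o(n)$ and $p/n^{2/3}\to\infty$, the distance tends to one.
\end{proposition}

\begin{proof}
Here $m=p$ and $\tilde u=\hat u$, so the upper bound is \eqref{eq:six}. Apply Theorem \ref{thm:recal} with $\delta=1/4$. The vector $\eta_\zeta(\tau Z)$ equals $\tau$ times the soft thresholding of $Z$ at $\lambda'=\lambda/(\zeta\tau)$. With $\vartheta(t)=\Prob[|Z_1|>t]$, equations \eqref{eq:se} read
\[
\zeta=1-\frac pn\vartheta(\lambda'),\qquad \tau^{-2}=1-\frac pn\E(|Z_1|-\lambda')_+^2 .
\]
We have $\E(|Z_1|-t)_+^2\le\E[|Z_1|(|Z_1|-t)_+]=\vartheta(t)$. Hence $1\le\tau\le\zeta^{-1/2}$, and so $\lambda\zeta^{-1/2}\le\lambda'\le2\lambda$. This gives $1-\zeta\ge cp/n$ and then $\vartheta(\lambda)-\vartheta(\lambda')\ge cp/n$.

The number of nonzero entries of $\hat u$ is $\mathrm{Bin}(p,\vartheta(\lambda))$. By \eqref{eq:recal1}, that of $\hat\beta_n$ is within $Kp/n$ of $\mathrm{Bin}(p,\vartheta(\lambda'))$. For $t$ in a compact subset of $(0,1)$ and $|k-pt|\le2\sqrt p$, the local limit theorem gives, for large $p$,
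\[
\frac d{dt}\Prob[\mathrm{Bin}(p,t)>k]=p\,\Prob[\mathrm{Bin}(p-1,t)=k]\ge c\sqrt p .
\]
Take $k=\lfloor p\vartheta(\lambda)\rfloor$ and integrate. The two binomial laws are then at distance at least $c\min\{1,p^{3/2}/n\}$, which exceeds twice the error $Kp/n$ in the stated range. By Chebyshev's inequality, their distance tends to one when $p^{3/2}/n\to\infty$.
\end{proof}

\begin{remark}
The same computation has three further consequences.

(a) The dependence on $m$ in \eqref{eq:six} is optimal. Take $f(\beta)=b\beta_1+\lambda\sum_{j\ge2}|\beta_j|$ with $p\ge K$ and $8p\le b^2\le cn$, so that $m=p+b^2$. Then $\tau^2\ge1+b^2/n$ and $\zeta\ge1-p/n$, which gives $\zeta^2\tau^2\ge1+b^2/(2n)$. Thus $\vartheta(\lambda')-\vartheta(\lambda)\ge cm/n$, and the patterns are at distance at least $c\min\{1,\sqrt p\,m/n\}$.

(b) Restricting to convex sets does not enlarge the range. For $f=0$ and $p=o(n)$, \eqref{eq:recal1} gives $\Prob[\|\hat u_n\|^2\le p]=\Prob[\|Z\|^2\le p-p^2/n]+o(1)$. This stays away from $\Prob[\|\hat u\|^2\le p]$ if $p\ge cn^{2/3}$.

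(c) For $p>cn$, use the example on $\lfloor cn\rfloor$ coordinates. Give the other coordinates $\ell^1$ weights so large that both estimators vanish there with probability close to one. Hence, for $q=6$, the approximation holds uniformly over penalties with $m\le2p$ \emph{if and only if} $p=o(n^{2/3})$.
\end{remark}

For a sparse signal, \eqref{eq:recal2} describes the law of the selected model when $p$ is much larger than $n$. It needs neither an irrepresentability condition nor a lower bound on the nonzero coefficients.

\begin{proposition}\label{prop:sparse}
Let the data be Gaussian with $\sigma=1$, $C_{jj}\le1$ and $\kappa^{-1}\Id\preceq C\preceq\kappa\Id$. Let $\beta^0$ have at most $k$ nonzero entries, where $1\le k\le p$. Let $f=\lambda\|\cdot\|_1$ with $\lambda=A\sqrt{2\log(ep/k)}$ and $A>1$. If $k\log(ep/k)\le cn$, then the distance in \eqref{eq:recal2} is at most $K\sqrt{k\log(ep/k)/n}$. The constants depend only on $A$ and $\kappa$.
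\end{proposition}

\begin{proof}
The Lasso solution is almost surely unique when $X$ has a density \cite{Tib}. Put $\lambda_0=\lambda/A$ and choose $\delta\le1/4$ with $1+2\delta\le A$. We must show that $\nu\le Kk\lambda^2$.

In the original coordinates let $W=C^{1/2}Z$ and $u=C^{-1/2}\eta_\zeta(tZ)$, so that $tW-Cu\in\partial\varphi(u)/\zeta$. Monotonicity of $\partial\varphi$ gives $\|u\|\le\kappa\operatorname{dist}(tW,\partial f(\beta^0)/\zeta)$. Therefore
\[
\E\|u\|^2\le K\big(k\lambda^2+p\,\E(|Z_1|-\lambda_0)_+^2\big)\le Kk\lambda^2 .
\]
Let $S$ be the support of $\beta^0+u/\sqrt n$. For $j\in S$ we have $|tW_j-(Cu)_j|=\lambda/\zeta$, so either $|W_j|>\lambda_0$ or $|(Cu)_j|\ge\delta\lambda_0$. Hence $\E|S|\le k+K\E\|u\|^2/\lambda^2\le Kk$.

The gradient of a Lipschitz function vanishes almost everywhere on a level set. So, almost surely, the range of $J=J_\zeta(tZ)$ lies in $C^{1/2}\R^S$, and $J$ is dominated by the projection onto this space. Thus $\tr J\le|S|$ and
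\[
Z^TJZ\le W_S^TC_{SS}^{-1}W_S\le K(|S|\lambda^2+\|u\|^2).\qedhere
\]
\end{proof}

\subsection{Failure of pattern convergence}

With fewer than six moments, the exponent $1-2/q$ in Theorem \ref{thm:main} cannot be raised, even for the probability of pattern recovery.

\begin{proposition}\label{prop:heavy}
Let $2<q<6$, $p\le n$ and $L_n=p/(n^{1-2/q}\log n)\to\infty$. Let $\beta^0=0$ and let the noise be standard Gaussian. There are isotropic regressors satisfying Assumption A with $\kappa=3$, and polyhedral norms $f$, such that
\[
\Prob[I(\hat\beta_n)=I(\beta^0)]\to0,\qquad\Prob[I_{\beta^0}(\hat u)=I(\beta^0)]\to1 .
\]
\end{proposition}

\begin{proof}
We use the standard construction of six-wise independent signs. Evaluate a uniformly random polynomial of degree at most five, over a field with $2^j\in[p,2p)$ elements, at $p$ distinct points, and keep one bit of each value. This gives a vector $\xi\in\{\pm1\}^p$ whose support $\Xi$ has at most $(2p)^6$ points, and $\E(\theta^T\xi)^6\le15$ for unit $\theta$.

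Let $M=n^{2/q}/\sqrt{L_n}\ge n^{1/q}$. Independently of $\xi$, let $R^2=M$ with probability $M^{-q/2}$, and otherwise let $R^2$ be the constant in $(0,1]$ that makes $\E R^2=1$. Then $\E R^q\le2$, so $X_1=R\xi$ satisfies Assumption A. Let $f$ be the support function of the polytope
\[
\mathcal K=\{w:|\xi^Tw|\le4\sqrt{p\log n}\ \text{ for all }\xi\in\Xi\}.
\]
The two recovery events are $\{\hat\beta_n=0\}\subset\{W_n\in\mathcal K\}$ and $\{\hat u=0\}=\{W\in\mathcal K\}$. A union bound gives $\Prob[W\notin\mathcal K]\le2(2p)^6n^{-8}\to0$.

Since $nM^{-q/2}\to\infty$, with probability tending to one some row of $X$ equals $\sqrt M\xi$ with $\xi\in\Xi$. Given such an $X$, the variable $\xi^TW_n$ is Gaussian with variance at least $Mp^2/n=\sqrt{L_n}\,p\log n$. So $\Prob[W_n\in\mathcal K\mid X]\le4L_n^{-1/4}$.
\end{proof}

\begin{example}
Assumption B cannot simply be dropped, even if only patterns are compared. Let $p=2$ and $\beta^0=0$, and let all entries of $X$ and $\varepsilon$ be independent random signs. Then $\hat\beta_n$ takes at most $8^n$ values. Let $f$ be the support function of a regular $N$-gon inscribed in the unit circle, with $N=10\cdot8^n$. We have $\Prob[\hat u=0]\le1-e^{-1/2}<0.4$, and by symmetry each other pattern of $\hat u$ has probability at most $1/N$. Hence $\tv(I(\hat\beta_n),I(\hat u))\ge1/2$ for every $n$.
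\end{example}

\section{Discussion}

The Gaussian description of patterns in \cite{HWBK} holds in total variation for $p=o(n^{2/3})$, and in general it holds no further. Proposition \ref{prop:sharp} shows why. The randomness of the design changes the effective threshold by a relative amount $p/n$, and $p$ coordinates together detect a change of size $p^{-1/2}$. For Gaussian data, Theorem \ref{thm:recal} removes this effect.

Some questions remain open. For $q<6$, our sufficient condition and our counterexample differ by a factor $\log n$ in $p$. We have not proved a lower bound matching the skewness term in \eqref{eq:six}, nor shown that Assumption B is the weakest possible smoothness condition. Finally, we do not know which non-Gaussian designs admit the recalibrated approximation.

\appendix
\section{Appendix}\label{app}

\subsection{Proof of Lemma \ref{lem:noise}}\label{app:noise}

We split off a smooth component of the noise, as in \cite{BC}, and then use a cumulant expansion, as in \cite{Barbour}. The point is to obtain constants that do not depend on $p$. We may assume that $p\le cn$ and $n(p/n)^{q/2}\le1$.

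Put $a_i=X_i/\sqrt n$, and let $g_i$ be independent standard Gaussian variables. Divide $\{1,\dots,n\}$ into halves $N_1,N_2$. Given $X$, we replace $\varepsilon_i$ by $g_i$ for $i\in N_1$, using the variables in $N_2$ for smoothing. The Gaussian law satisfies Assumption B, so the same argument then replaces the variables in $N_2$. It therefore suffices to treat the first replacement.

\emph{Smoothing.} Let $[x_0,x_1]$ be the interval of Assumption B, and let $\rho$ be the probability density proportional to $((x-x_0)(x_1-x))_+^{12}$. For $1\le k\le6$, the function $\rho^{(k)}/\rho$ has mean zero and second moment at most $K$ under $\rho$. The noise law dominates $c\rho$. So we can generate a random set $N\subset N_2$, which contains each index independently with probability $c$, such that given $N$ the errors are independent and those indexed by $N$ have density $\rho$.

Let $A$ be the matrix with columns $a_i$, $i\in N$. By \eqref{eq:KM}, $AA^T\succeq c\Id$ outside an event of probability $Ke^{-cn}\le K/n$. Condition on such $X$ and $N$, and on the errors in $N_2\setminus N$. For a Borel set $E$, which absorbs the shift due to these errors, put
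\[
\psi(y)=\Prob[y+A\varepsilon_N\in E],\qquad\Psi(z)=\psi(Az).
\]
Differentiating the product density gives, for a multi-index $\alpha$ of order at most six,
\[
\partial^\alpha\Psi(z)=\pm\,\E\Big[\mathbf 1_E\big(A(z+\varepsilon_N)\big)\prod_{i\in N}\frac{\rho^{(\alpha_i)}}{\rho}(\varepsilon_i)\Big].
\]
The products have $L^2$ norm at most $K$, and they are orthogonal when the multi-indices have different supports. At most $K$ of the multi-indices share a support. Bessel's inequality therefore gives $\|\nabla^k\Psi\|_F\le K$ for $k\le6$. Since $\psi(y)=\Psi(A^T(AA^T)^{-1}y)$,
\begin{equation}\label{eq:smooth}
\sup_y\|\nabla^k\psi(y)\|_F\le K,\qquad k\le6,
\end{equation}
uniformly in $E$.

\emph{Expansion.} Let $l$ be the integer with $l<q\le l+1$, and let $c_k$ be the cumulants of $\varepsilon_1$. Suppose that a function $H$ satisfies $|H^{(l-1)}|\le b^l$ and $|H^{(l)}|\le b^{l+1}$. Then
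\begin{equation}\label{eq:cum}
\Big|\E\,\varepsilon_1H(\varepsilon_1)-\sum_{k=1}^{l-1}\frac{c_{k+1}}{k!}\E H^{(k)}(\varepsilon_1)\Big|\le Kb^q .
\end{equation}
Indeed, the left side vanishes for polynomials of degree at most $l-1$, by the recursion between moments and cumulants. After subtracting the Taylor polynomial at zero, we have $|H^{(l-1)}(x)|\le b^l\min(2,b|x|)\le2b^q|x|^{q-l}$. Integration gives $|H^{(k)}(x)|\le2b^q|x|^{q-1-k}$ for $k\le l-1$, and \eqref{eq:cum} follows.

Let $Y_t=\sum_{i\in N_1}a_i(\sqrt t\,\varepsilon_i+\sqrt{1-t}\,g_i)$. Gaussian integration by parts gives
\[
\frac d{dt}\E\psi(Y_t)=\frac12\sum_{i\in N_1}\E\big[t^{-1/2}\varepsilon_i\,\partial_{a_i}\psi(Y_t)-\partial_{a_i}^2\psi(Y_t)\big].
\]
Apply \eqref{eq:cum} to $\varepsilon_i\mapsto t^{-1/2}\partial_{a_i}\psi(Y_t)$, with $b=K\|a_i\|$. The term $k=1$ cancels the second derivative. Summing over $i$ before using \eqref{eq:smooth}, we get
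\begin{equation}\label{eq:exp}
|\E\psi(Y_1)-\E\psi(Y_0)|\le K\sum_{k=3}^l|c_k|\,\Big\|\sum_{i\in N_1}a_i^{\otimes k}\Big\|_F+K\sum_{i\in N_1}\|a_i\|^q .
\end{equation}

\emph{Averaging over $X$.} The last sum has mean at most $Kn(p/n)^{q/2}\le K\sqrt n(p/n)^{q/4}$. For $3\le k\le l$ we have $q/2\le k<q$. Symmetrization and Jensen's inequality give
\begin{align*}
\E\Big\|\sum_i\big(a_i^{\otimes k}-\E a_i^{\otimes k}\big)\Big\|_F
&\le2\,\E\Big(\sum_i\|a_i\|^{2k}\Big)^{1/2}\\
&\le2\Big(\sum_i\E\|a_i\|^q\Big)^{k/q}\le K\sqrt n\Big(\frac pn\Big)^{q/4}.
\end{align*}
Finally, $|c_k|\,n\|\E a_1^{\otimes k}\|_F$ equals $\mu_3/\sqrt n$ for $k=3$. For $k=4,5$ it is at most $Kn^{1-k/2}p^{k/4}\le Kp/n$, by \eqref{eq:tensor}. \qed

\subsection{Proof of Corollary \ref{cor:limit}(ii)}\label{app:fixed}

Constants may now depend on the fixed model. We show that each term of \eqref{eq:three} tends to zero. This is clear for $\pi_n$, because $I(\beta)\subset I(\beta^0)$ for $\beta$ near $\beta^0$.

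The hypothesis of \eqref{eq:KM} holds by compactness of the unit sphere. In the proof of Theorem \ref{thm:main} we have $\omega\le K\|X_k\|^2/n$. By \eqref{eq:first} and \eqref{eq:low}, replacing the regressors costs at most
\[
K\,\E\min(\|X_1\|^2,\|X_1\|^4/n)+K/n .
\]
In Appendix \ref{app:noise}, take $l=2$ and keep the remainder bound $|H'(x)|\le b^2\min(2,b|x|)$. Replacing the noise then costs at most
\[
K\,\E\big[\|X_1\|^2(1+\varepsilon_1^2)\min(1,\|X_1\||\varepsilon_1|/\sqrt n)\big]+K/n .
\]
Both bounds tend to zero by dominated convergence. Hence $\tv(\hat u_n,\tilde u)\to0$.

It remains to treat $\tv(u^\dagger,\hat u)$. Replace $g$ in \eqref{eq:T} by its mollifications, which are smooth and convex. This gives locally Lipschitz bijections $T_k$ that converge to $T$ locally uniformly. Their Jacobians have the form $\Id+HJ$ with $H,J\succeq0$, so $\det\nabla T_k\ge1$. For compact $E$, the area formula gives
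\[
\Prob[Z\in T(E)]\ge\limsup_k\Prob[Z\in T_k(E)]\ge\int_E\gamma(T(w))\,dw .
\]
Thus $\tv(u^\dagger,\hat u)\le\int(\gamma(w)-\gamma(T(w)))_+\,dw$. This tends to zero because $T(w)\to w$ as $n\to\infty$. \qed

\subsection{Proof of Lemma \ref{lem:KR}}\label{app:KR}

We use a one-sided Kac--Rice argument (see \cite{AW}), which we prove directly because our field is only Lipschitz.

\emph{Counting solutions.} Put $u=\eta_\zeta(w)$, $v=\zeta(w-u)\in\partial\varphi(u)$ and $H(w)=W_n-C_nu-v$. The equation $H(w)=z$ says that $u$ minimizes $\frac12u^TC_nu-u^T(W_n-z)+\varphi(u)$ and that $w=u+(W_n-z-C_nu)/\zeta$. So the fibers of $H$ are convex. By the area formula almost all fibers are countable, and these contain at most one point. For compact $E'$ it follows that
\[
\int_{E'}\gamma_{t\Id}(H(w))\,|\det\nabla H(w)|\,dw=\int_{H(E')}\gamma_{t\Id}(z)\,dz .
\]
The right side is at most one, and it tends to zero as $t\downarrow0$ unless $0\in H(E')$. If $E'\subset\eta_\zeta^{-1}(E)$, then $0\in H(E')$ implies $\hat u_n\in E$ almost surely. Fatou's lemma and inner regularity give
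\begin{equation}\label{eq:KR}
\Prob[\hat u_n\in E]\ge\int_{\eta_\zeta^{-1}(E)}\liminf_{t\downarrow0}\E\big[\gamma_{t\Id}(H(w))\det\big(C_nJ+\zeta(\Id-J)\big)\big]\,dw .
\end{equation}

Fix $w$, and put $s^2=1+\|u\|^2/n$, $S=(\Id+uu^T/n)^{-1}$ and $r=\varepsilon-Xu/\sqrt n$. Then $r\sim\N(0,s^2\Id_n)$ and $H(w)=X^Tr/\sqrt n-v$. Gaussian regression gives $X=-ru^T/(\sqrt n s^2)+\Gamma$, where $\Gamma$ is independent of $r$ and has i.i.d.\ $\N(0,S)$ rows. Let $\Pi$ be the projection onto $r^\perp$. Then $nC_n\succeq M:=\Gamma^T\Pi\Gamma$. The matrix $M$ is Wishart with $n-1$ degrees of freedom and scale $S$, and it is independent of $(r,X^Tr)$.

\emph{The determinant.} In an orthonormal eigenbasis of $J$, with eigenvalues $j_i$,
\[
\det\big(C_nJ+\zeta(\Id-J)\big)=\sum_{B\subset\{1,\dots,p\}}\det(C_n)_{BB}\prod_{i\in B}j_i\prod_{i\notin B}\zeta(1-j_i).
\]
The sum decreases when $C_n$ is replaced by $M/n$, and the expectation in \eqref{eq:KR} then factorizes. We have
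\[
\E\det(M/n)_{BB}=\det S_{BB}\prod_{l=1}^{|B|}(1-l/n)_+,\qquad \det S_{BB}\ge s^{-2}.
\]
Let $N$ be a sum of independent Bernoulli$(j_i)$ variables. The determinant factor is therefore at least $s^{-2}\zeta^p\,\E\prod_{l=1}^N\big((1-l/n)_+/\zeta\big)$.

Let $G(x)=\int_0^x\log((1-t)/\zeta)\,dt$. Then $G'(1-\zeta)=0$, $G''\ge-2$ on $[0,1/2]$, and $G_*:=G(1-\zeta)=\zeta-1-\log\zeta$. For $N\le n/2$, comparison of the sum with the integral shows that the logarithm of the product is at least $nG(N/n)+\log(1-N/n)$. Hence
\[
\prod_{l=1}^N\frac{(1-l/n)_+}\zeta\ge e^{nG_*}\Big(1-\frac{(N-n(1-\zeta))^2+2N}{n}\Big).
\]
For $N>n/2$ this also holds, because the right side is negative. Since $\Var N\le\E N=\tr J$, the determinant factor is at least
\begin{equation}\label{eq:det}
s^{-2}\zeta^pe^{nG_*}\big(1-(D_3^2+3\tr J)/n\big)_+ .
\end{equation}

\emph{The density.} Put $y=\|r\|^2/(n\zeta^2)$ and $\theta=1-\zeta y/s^2$. Given $r$, the vector $H(w)$ has the law $\N(-\zeta(w-\theta u),\zeta^2yS)$. Moreover
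\[
(w-\theta u)^TS^{-1}(w-\theta u)=\|w\|^2+n(b^2-\theta^2s^2),\qquad b=\zeta y+u^Tw/n-s^2 .
\]
By Fatou's lemma, $\liminf_{t\downarrow0}\E\gamma_{t\Id}(H(w))$ is at least the mean of the conditional density at zero, which is
\begin{equation}\label{eq:dens}
\zeta^{-p}s\,\gamma_{y\Id}(w)\exp\Big(-\frac n{2y}(b^2-\theta^2s^2)\Big).
\end{equation}
Here $y$ is distributed as $(s/\zeta)^2\chi^2$. Its density with respect to the law of $\tau^2\chi^2$ is
\begin{equation}\label{eq:tilt}
(\zeta\tau/s)^n\exp\big(\tfrac{ny}2(\tau^{-2}-\zeta^2s^{-2})\big).
\end{equation}

Multiply \eqref{eq:det}, \eqref{eq:dens} and \eqref{eq:tilt}, and use $1/s\ge1-\|u\|^2/n$. The product is at least $(1-\Theta)_+\gamma_{y\Id}(w)$ times the exponential of
\[
\frac n2\Big[\log\frac{\tau^2}{s^2}+\frac y{\tau^2}+\frac{s^2}y-2-\frac{b^2}y\Big]
\ \ge\ \frac n{2y}\Big[\frac{(y-s^2)(y-\tau^2)}{\tau^2}-b^2\Big],
\]
where we used $\log(\tau^2/s^2)\ge1-s^2/\tau^2$. With $y=\tau^2x$ we have $y-s^2=\tau^2(x-1)-D_1/n$ and $b=\zeta\tau^2(x-1)+D/n$. The right side is then $\Lambda(w,x)$, and \eqref{eq:KR} gives the lemma. \qed

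\end{document}
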